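\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sg}{\varsigma}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\br}[1]{\langle #1\rangle}

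\title[Alien calculus and analytic relations]{Alien calculus and analytic relations
between formal solutions of nonlinear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that alien calculus detects all analytic relations between formal
solutions of nonlinear differential systems of Poincar\'e rank one with invertible
and diagonalizable linear part. One such series is an analytic function of others
if and only if its alien derivatives depend linearly on theirs. This is a nonlinear
counterpart of the Galois correspondence given by Ramis's density theorem, and it
needs no condition on resonances or small divisors. The key step is that the orbit
of a formal solution under its Stokes maps is a convergent invariant manifold.
As applications, we determine the least order of an analytic equation satisfied by
such a series, and we give a criterion for the convergence of formal conjugacies.
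\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

\'Ecalle's resurgent analysis \cite{E1} studies a divergent series through the
singularities of its Borel transform. A basic source of such series is the system
\begin{equation}\label{1.1}
\frac{dy}{dx}=F(x^{-1},y)
\end{equation}
at $x=\infty$, where $F\in\C^n\{x^{-1},y\}$, $F(0,0)=0$ and $\pa_yF(0,0)$ is
invertible. It has a unique formal solution $\Phi\in x^{-1}\C^n[[x^{-1}]]$.
Costin \cite{Co} described the Borel transform of $\Phi$ under non-resonance
conditions. Kamimoto \cite{K}, extending the convolution estimates of \cite{KS},
proved without such conditions that $\Phi$ is resurgent, and located its singular
points. One locates them in order to apply the alien derivations $\Delta_\om$.
These annihilate convergent series and obey the chain rule. A convergent relation
between the components of $\Phi$ therefore forces a linear relation between their
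alien derivatives. This is the standard way to prove that no convergent relation
exists; see \cite{E1}, and \cite{RSS} for a version in terms of Stokes multipliers.

That argument goes in one direction only. For linear equations the converse follows
from Ramis's density theorem and the Galois correspondence \cite[Ch.~8]{PS}.
For nonlinear equations the converse amounts to building a convergent invariant
manifold out of data in the Borel plane, and we know of no general result.
The natural tool would be a normalization of \eqref{1.1} on sectors. This is
available for $n=1$ \cite{MR}. In higher dimension it has been obtained under
restrictions on the eigenvalues, the formal exponents or the system at $x=\infty$
\cite{St,BS,Bi}; see \cite{CS} for maps. \'Ecalle's treatment of small divisors in
\cite{E2} uses Diophantine conditions. In general the normalizing series diverge
(Example \ref{exa}).

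We are thus led to the following question: does every linear relation between alien
derivatives come from an analytic relation between the series themselves?
We show that it does whenever $\pa_yF(0,0)$ is \emph{diagonalizable}, which we assume
from now on. The eigenvalues may be repeated, resonant or of Liouville type.

To state the result we use tails, as in \cite{RSS}. For $\psi\in\C((x^{-1}))$ and
$q\ge0$, let $\psi_{\le q}$ be the sum of the terms in $x^{-j}$ with $j\le q$, and put
$\psi^{[q]}=x^q(\psi-\psi_{\le q})$. We say that $\psi$ is an \emph{analytic function}
of $\psi_1,\dots,\psi_r$ if
\[
\psi=x^kf\big(x^{-1},\psi_1^{[q]},\dots,\psi_r^{[q]}\big)
\]
for some integers $k,q\geq0$ and some convergent power series $f$. This relation is
transitive. We say that $\psi_1,\dots,\psi_r$ are \emph{analytically independent}
if the right hand side is non-zero for all $q$ and all $f\ne0$.

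The series $\Phi$ is the value at $u=0$ of a formal general solution $Y(x,u)$,
$u\in\C^n$. By \'Ecalle's bridge equation, each $\Delta_\om$ acts on $Y$ as a formal
vector field $A_\om$ in $u$. Let $\fg$ be the Lie algebra generated by these fields.
A self-contained definition by Stokes maps is given in Section \ref{sec:4}.
If $\psi$ is an analytic function of $\Phi$ and $D\in\fg$, we define $D\psi$ by
replacing $\Phi$ with $Y$, applying $D$ and setting $u=0$. Thus $D\psi$ is the result
of applying to $\psi$ a combination of iterated brackets of alien derivations.

\begin{thm}\label{thm:main}
Let $\psi,\psi_1,\dots,\psi_r$ be analytic functions of $\Phi$.
\begin{enumerate}[(1)]
\item $\psi$ is an analytic function of $\psi_1,\dots,\psi_r$ if and only if there are
$c_i\in\C((x^{-1}))$ such that $D\psi=\sum_ic_iD\psi_i$ for all $D\in\fg$.
\item $\psi_1,\dots,\psi_r$ are analytically independent if and only if the families
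$(D\psi_i)_{D\in\fg}$ are linearly independent over $\C((x^{-1}))$.
\end{enumerate}
In particular, the largest number of analytically independent components of $\Phi$
is $\dim_\C\{D\Phi\mid D\in\fg\}$.
\end{thm}

A product of systems of our type is again of our type, so the series $\psi_i$ may
come from different equations. The case $r=0$ of (1) is the classical fact that a
summable series without Stokes phenomenon converges.

\begin{crl}\label{crl:order}
Let $\psi$ be an analytic function of $\Phi$ and $r=\dim_\C\{D\psi\mid D\in\fg\}$.
Then $\psi$ and its first $r-1$ derivatives are analytically independent, and
$d^r\psi/dx^r$ is an analytic function of them.
\end{crl}

So the least order of an analytic differential equation for $\psi$ can be read in the
Borel plane. The second application concerns the completeness of the invariants
$A_\om$, a central theme of \cite[Vol.~III]{E1} and \cite{E2}.

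\begin{crl}\label{crl:conj}
Assume that the components of $\Phi$ are analytically independent. Let
$h\in\C^n[[x^{-1},y]]$, with $h(0,0)=0$ and $\det\pa_yh(0,0)\ne0$, transform \eqref{1.1}
into another analytic system of the same type. Then $h$ converges if and only if $Y$
and $h(x^{-1},Y)$ have the same Stokes maps.
\end{crl}

The heart of the proof is that $Y$ maps the orbit of $u=0$ under $\fg$ to a convergent
manifold. We compare $Y$ with convergent families of solutions built by the
Lyapunov--Perron method. The discrepancy consists of nearly resonant monomials, so it
is nearly invariant under a scaling group. By alternating this scaling with the Stokes
maps we carry a small ball around the orbit, and this bounds the high order
coefficients by those of much lower order. The scheme resembles the iteration of Segre
mappings in CR geometry \cite{BER}. We do not treat Jordan blocks, which create lower
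levels, nor higher Poincar\'e rank or difference equations.

The article is organized as follows.
\begin{enumerate}[--]
\item Section \ref{sec:2} recalls formal integrals and their Borel sums.
\item Section \ref{sec:3} constructs the convergent families and the Stokes maps.
\item Section \ref{sec:4} introduces the orbit, states the key Theorem \ref{thm:key}
and reduces it to Theorem \ref{thm:conv}.
\item Sections \ref{sec:5} and \ref{sec:6} prove Theorem \ref{thm:conv}.
\item Section \ref{sec:7} deduces the results above and gives an example.
\end{enumerate}

\section{Preliminaries}\label{sec:2}

Let $\la_1,\dots,\la_n$ be the eigenvalues of $\pa_yF(0,0)$, let
$\Lambda=\operatorname{diag}(\la_l)$, and let $\Gamma$ be the additive group generated by the
$\la_l$. After a rotation of $x$ we may assume that
\begin{equation}\label{2.1}
\re:\Gamma\to\R\quad\text{is injective.}
\end{equation}
Put $\mu_l=\re\la_l$ and $\mu_*=\min|\mu_l|>0$. In a formal map $\sum f_{i,m}u^me_i$ or
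a formal vector field $\sum f_{i,m}u^m\pa_{u_i}$, the monomial $(i,m)$ has \emph{degree}
$|m|$ and \emph{weight}
\[
\ka_{i,m}=\re\om_{i,m},\qquad\text{where}\quad\om_{i,m}=\br{m,\la}-\la_i .
\]
The word \emph{homogeneous} always refers to the weight. We use the maximum norm on
$\C^n$, and $C$ denotes constants that may change from line to line.

Let $\cT$ be the algebra spanned over $\C((x^{-1}))$ by the $x^\beta(\log x)^k$ with
$\beta\in\C$ and $k\ge0$. The differential ring $\bigoplus_\om e^{\om x}\cT$ is a domain with
constants $\C$, and $d/dx$ is surjective on each summand \cite[Ch.~3]{PS}.

\begin{dfn}
A \emph{formal integral} is a formal solution $Y=\sum_mY_m(x)u^m$ of \eqref{1.1} such that
$Y_0=\Phi$, $Y_m\in e^{\br{m,\la}x}\cT^n$ and $\pa_uY(x,0)=\Psi(x)e^{\Lambda x}$ with
$\Psi\in GL_n(\cT)$.
\end{dfn}

Since $\pa_yF(0,0)$ is diagonalizable, the linearized equation along $\Phi$ has a formal
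fundamental matrix $\Psi e^{\Lambda x}$ of this form. Variation of constants then gives a formal
integral $Y$. The other formal integrals are the $Y\circ g$, where $g$ is a formal
diffeomorphism of $(\C^n,0)$ of weight zero. In particular
$Y(xe^{2\pi i},u)=Y(x,M(u))$ for such a map $M$, the \emph{formal monodromy}.

Let $D^\pm=\{|x|\ge R,\ 0\le\pm\arg x\le\pi\}$. We use the following standard facts
\cite{Br,Ba}. The power series occurring in the $Y_m$ are $1$-summable, and their singular
directions are arguments of non-zero elements of $\Gamma$. By \eqref{2.1} they can be summed
on $D^+$ and on $D^-$, and the sums are asymptotic to the series on these closed sets.
Summation is an injective morphism of differential algebras and commutes with substitution
into convergent series. We write $Y^\pm$, $\ph^\pm$, $\Psi^\pm$ for the sums of $Y$, $\Phi$, $\Psi$.
The series $Y^\pm$ remain formal in $u$. One large $R$ serves for all $m$, because the
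$Y_m^\pm$ with $m\neq0$ solve linear equations. For some $c_0>0$,
\begin{equation}\label{2.2}
\ph^+(x)-\ph^-(x)=O(e^{-c_0|x|})\quad\text{on the real axis.}
\end{equation}

We also need Tougeron's form of the implicit function theorem \cite{T}.

\begin{lmm}\label{lmm:T}
Let $c\in\C[[s,\sigma]]^d$, $\sigma\in\C^d$, and $J(s)=\pa_\sigma c(s,0)$. Assume that $\det J$
vanishes to order at most $A$. Then the equation $c(s,\sigma)=c(s,0)+s^{2A+1}v$ has a
solution $\sigma(s,v)$ with $\sigma(s,0)=0$, which converges if $c$ does. For $v\in s\C[[s]]^d$
it gives the only solution in $s^{A+2}\C[[s]]^d$.
\end{lmm}

\begin{proof}
Write $c(s,s^{A+1}\bar\sigma)=c(s,0)+s^{A+1}J\bar\sigma+s^{2A+2}Q(s,\bar\sigma)$. The equation for
$\sigma=s^{A+1}\bar\sigma$ becomes $\bar\sigma+s\,(s^AJ^{-1})Q=(s^AJ^{-1})v$. The matrix $s^AJ^{-1}$ has
no pole, so the ordinary implicit function theorem applies.
\end{proof}

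\section{Admissible families and Stokes maps}\label{sec:3}

\subsection{Admissible families}
In this subsection we fix a sign $\pm$ and omit it. Let $x(t)$, $t\in\R$, be a Lipschitz
parametrization of $\pa D$ with $x(t)=t$ for $|t|\ge R$, and put $\br t=1+|t|$. There is
$\nu\ge0$ such that $\Psi$ and $\Psi^{-1}$ are $O(\br t^\nu)$ along this curve. For $0<\eta\le1$ put
\[
\chi_{i,m}(t)=\ka_{i,m}t+\eta(|m|-1)|t| .
\]

\begin{dfn}
A formal family of solutions along $\pa D$,
\[
Z=\ph+\Psi e^{\Lambda x}\xi(t,u),\qquad \xi=u+\sum_{|m|\ge2}\sum_i\xi_{i,m}(t)u^me_i,
\]
is \emph{$\eta$-admissible} if each $\xi_{i,m}$ is $O(e^{\chi_{i,m}})$ on $\R$. It is \emph{$H$-bounded}
if $|\xi_{i,m}|\le H^{|m|-1}e^{\chi_{i,m}}$ for all $(i,m)$. A monomial is \emph{narrow} if
$|\ka_{i,m}|\le\eta(|m|-1)$, that is, if $\chi_{i,m}\ge0$ on $\R$.
\end{dfn}

The sum $Y$ is $\eta$-admissible for every $\eta$. Since $\chi_{i,m}$ is linear in $m-e_i$, both
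bounds are preserved by composition and inversion of the maps $\xi$, with $H$ multiplied
by a constant depending only on $n$. For the same reason, the maps $u+O(u^2)$ made of narrow
monomials form a group.

\begin{lmm}\label{lmm:adm}
\begin{enumerate}[(1)]
\item There is an $H$-bounded $\eta$-admissible family $Z^0$ with $H=C\eta^{-3\nu-1}$, where $C$
is independent of $\eta$.
\item Every $\eta$-admissible family is $Z^0\circ g$, where $g=u+O(u^2)$ is a formal map with
constant coefficients and narrow monomials.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) Put $G(x,v)=F(x^{-1},\ph+v)-F(x^{-1},\ph)-\pa_yF(x^{-1},\ph)v$. It is $O(|v|^2)$ and bounded on
a ball independent of $x$. We solve
\[
d\xi/dx=e^{-\Lambda x}\Psi^{-1}G(x,\Psi e^{\Lambda x}\xi)
\]
by induction on $|m|$. If $(i,m)$ is narrow, we integrate from $t=0$. Otherwise $\chi_{i,m}$ is
monotone and tends to $-\infty$ at one end of $\R$, and we integrate from that end. In both
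cases $\chi_{i,m}$ does not decrease along the path of integration.

Let $A(u)=\sum_{m\ne0}A_mu^m$ with $A_m=\max_i\sup_t|\xi_{i,m}|e^{-\chi_{i,m}}$. The $(i,m)$ coefficient
of the right hand side is at most
\[
e^{\chi_{i,m}(t)}\sum_{j\ge2}\big(C\br t^{3\nu}e^{-\eta|t|}\big)^{j-1}\,[u^m]A^j .
\]
The integral over $\R$ of the $(j-1)$-th power is at most $(C\eta^{-3\nu-1})^{j-1}$. Hence $A$ is
majorized by $u_1+\dots+u_n+\sum_{j\ge2}(C\eta^{-3\nu-1})^{j-1}A^j$. Rescaling $u$ and $A$ by
$\eta^{3\nu+1}$ removes $\eta$ from this relation, and (1) follows.

(2) If $\xi$ and $\xi^0$ correspond to the two families, then $g=(\xi^0)^{-1}\circ\xi$ is independent
of $t$ and satisfies $g_{i,m}=O(e^{\chi_{i,m}})$. So $g_{i,m}=0$ unless $(i,m)$ is narrow.
\end{proof}

Apply (2) to $Y^\pm$, truncate $g$ at a degree $N$, and compose $Z^0$ with the truncation.
We obtain bounded admissible families $Z^\pm$, depending on $\eta$ and $N$, with
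\begin{equation}\label{3.1}
Y^\pm=Z^\pm\circ g^\pm,\qquad g^\pm-\id\ \text{ has only narrow monomials of degree}>N .
\end{equation}

\subsection{Stokes maps}
Let $\eta$ be small compared with $c_0$ and $\mu_*$. In the variable $v=e^{\Lambda x}u$ we have
$Z^\pm=\ph^\pm+\Psi^\pm\cdot(v+O(e^{\eta|t|}|v|^2))$ for $|v|\le C^{-1}e^{-\eta|t|}$. Let $|t|$ be large. Then
$Z^\pm(x,\cdot)$ maps the polydisc
\[
\Delta_t=\{u\mid |e^{\Lambda x}u|\le e^{-3\eta|t|}\}
\]
into the ball of radius $C\br t^\nu e^{-3\eta|t|}$ about $\ph^\pm$. It has a holomorphic inverse
$I^\pm(x,\cdot)$ on the ball of radius $e^{-2\eta|t|}$ about $\ph^\pm$, with
$\|e^{\Lambda x}\pa_yI^\pm\|\le C\br t^\nu$. The map $I^\pm$ is a first integral of \eqref{1.1}.

By \eqref{2.2}, $I^-(x,Z^+(x,u))$ is defined on $\Delta_t$. Its Taylor series is a fixed convergent
series $T(u)$ for large positive $t$, and a fixed convergent series $\wt T(u)$ for large negative
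$t$. The $i$-th component is at most $e^{-\mu_it}$ on $\Delta_t$. Apply Cauchy's inequalities and let
$t\to\pm\infty$. This gives
\begin{equation}\label{3.2}
T_{i,m}\ne0\ \Rightarrow\ \ka_{i,m}\ge-3\eta|m|,\qquad
\wt T_{i,m}\ne0\ \Rightarrow\ \ka_{i,m}\le3\eta|m| .
\end{equation}
Exchanging $+$ and $-$ gives the inverses $T^{-1}$ and $\wt T^{-1}$, with the same properties.

These maps have constant terms, so composition needs a comment. Split $u$ into
$a=(u_l)_{\mu_l<0}$ and $b=(u_l)_{\mu_l>0}$. A monomial with $\ka_{i,m}\ge-3\eta|m|$ has degree at most
$C(j+1)$, where $j$ is its degree in $b$ and $C$ is independent of $\eta$. If $\mu_i>0$, then $j\ge1$.
Hence maps made of such monomials act on $\C[a][[b]]$ and preserve the ideal $(b)$, and each
coefficient of a composite is a finite sum. For $N$ large, $g^\pm\equiv\id$ modulo any given power
of $(b)$.

The sets $\Delta_t\cap\{b=0\}$ exhaust the $a$-space as $t\to+\infty$. So, by \eqref{3.1}, for any
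polydisc in the $a$-space and large positive $x$, $Y^\pm(x,\cdot)$ is a formal series in $b$ whose
coefficients are holomorphic on that polydisc. Identities on the positive axis are understood
in this sense. On the negative axis the roles of $a$ and $b$ are exchanged.

\begin{prp}\label{prp:stokes}
The \emph{Stokes maps} $S=(g^-)^{-1}\circ T\circ g^+$ and $\wt S=(g^-)^{-1}\circ\wt T\circ g^+$ do not depend
on $\eta$ and $N$, and have the following properties.
\begin{enumerate}[(1)]
\item $Y^+=Y^-\circ S$ for large positive $x$, and $Y^+=Y^-\circ\wt S$ for large negative $x$.
\item $T^{\pm1}$ and $\wt T^{\pm1}$ agree with $S^{\pm1}$ and $\wt S^{\pm1}$ up to any prescribed degree, once
$N$ is large.
\item $S-\id$ has only positive weights, and $\wt S-M$ has only negative weights.
\end{enumerate}
\end{prp}

\begin{proof}
(1) follows from $Z^+=Z^-\circ T$ and its analogue. It determines $S$ and $\wt S$, because
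$Y^-(x,\cdot)$ is invertible. (2) follows from the remark on $g^\pm$ above.

For (3), fix $(i,m)$ with $\ka_{i,m}\le0$. Take $\eta$ small in terms of $m$, and $N$ large. Consider
\[
U(x,u)=I^-\big(x,Z^+(x,u)-\ph^++\ph^-\big).
\]
On $\Delta_t$ we have $T_i-U_i=O(e^{-\mu_it-(c_0-\eta)t})$. By Cauchy's inequalities,
$T_{i,m}-U_{i,m}(x)\to0$ as $x\to+\infty$. The coefficient $U_{i,m}$ is a polynomial in the entries of
$e^{-\Lambda x}(\Psi^-)^{-1}$ and of the $Y^\pm_k$ with $1\le|k|\le|m|$. Since $Y^+$ and $Y^-$ have the same
asymptotic expansion, $U_{i,m}=\id_{i,m}+e^{\om_{i,m}x}o(1)$. Hence $S_{i,m}=\id_{i,m}$.

On the negative axis the two determinations of $\arg x$ differ by $2\pi$, so $Y^+$ and $Y^-\circ M$
have the same expansion. The same argument gives $\wt S_{i,m}=M_{i,m}$ for $\ka_{i,m}\ge0$.
\end{proof}

\section{The orbit of the formal solution}\label{sec:4}

Give $u^m$ the weight $\br{m,\mu}$, and let $S^*$ be the operator $f\mapsto f\circ S$. On
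$\C[a][[b]]/(b)^j$ the weights are bounded above, and $S^*-1$ raises them by at least a fixed
positive amount. Hence $\log S^*$ is a well defined formal vector field $\sum_{\ka>0}V_\ka$.
Likewise $\log(M^{-1}\circ\wt S)^*=\sum_{\ka<0}V_\ka$.

\begin{dfn}
Let $\fg$ be the smallest Lie algebra of formal vector fields that contains all the $V_\ka$ and is
stable under conjugation by $M^{\pm1}$. The \emph{alien rank} of $\Phi$ is
$d=\dim_\C\{D(0)\mid D\in\fg\}$.
\end{dfn}

\begin{rem}
In \'Ecalle's language, $S$ is the ordered product of the exponentials of
$\sum_{\arg\om=\theta}A_\om$ over $|\theta|<\pi/2$, and similarly for $M^{-1}\circ\wt S$. Conjugation by $M$
changes $\arg\om$ by $2\pi$. By the Campbell--Hausdorff formula, $\fg$ and the Lie algebra generated
by the $A_\om$ have the same formal closure, hence the same values at $0$. The proofs below do not
use this remark.
\end{rem}

Choose homogeneous $D_1,\dots,D_d\in\fg$ whose values at $0$ are independent. Define a formal
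immersion $\iota$ by
\[
f(\iota(u'))=\big(e^{u_1D_1}\cdots e^{u_dD_d}f\big)(0),\qquad u'=(u_1,\dots,u_d).
\]
Its image $\cW$ is the \emph{orbit} of $0$. Complete the $D_i$ to a basis of $\fg$ by fields vanishing
at $0$. By the Poincar\'e--Birkhoff--Witt theorem, $f$ vanishes on $\cW$ if and only if $(Df)(0)=0$ for
all $D$ in the enveloping algebra of $\fg$. So $\fg$ is tangent to $\cW$, and $M$ preserves $\cW$. This
is the formal version of Nagano's theorem.

After renumbering the $\la_l$, the immersion $\iota$ extends to a formal diffeomorphism of weight zero.
We change $Y$ by it, so that
\[
\cW=\{u''=0\},\qquad u=(u',u'')\in\C^d\times\C^{n-d}.
\]
Both $S$ and $\wt S$ preserve $\cW$.

The linear part $M_1$ of $M$ preserves $\C^d\times\{0\}$. So does $\alpha=(2\pi i)^{-1}\log M_1$, if the
logarithm is chosen to be a polynomial in $M_1$. The matrix $\Psi x^{-\alpha}$ has no monodromy, so it
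lies in $GL_n(\C((x^{-1})))$. We number the components of $y=(y',y'')\in\C^d\times\C^{n-d}$ so that its
upper left $d\times d$ block is invertible. Then the corresponding block $\Psi_{11}$ of $\Psi$ is
invertible over $\cT$. For $R$ large, $\Psi_{11}^\pm$ has an inverse of polynomial growth on $D^\pm$.

The next proposition is the classical direction of Theorem \ref{thm:main}. It shows in particular
that $D\psi$ is well defined.

\begin{prp}\label{prp:chain}
Let $f$ be a convergent series with $f(x^{-1},\Phi^{[q]})=0$. Then $f\big(x^{-1},x^q(Y-\Phi_{\le q})\big)$
vanishes on $\cW$. Consequently the components of $\Phi'=(\Phi_1,\dots,\Phi_d)$ are analytically
independent.
\end{prp}

\begin{proof}
The tail $\Phi^{[q]}$ solves a system of type \eqref{1.1}, with formal integral $x^q(Y-\Phi_{\le q})$ and
the same Stokes maps. So we may assume $q=0$. Put $G=f(x^{-1},Y)$ and $G^\pm=f(x^{-1},Y^\pm)$.

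Consider functionals $\ell$ on $\C[[u]]$ that are finite combinations of coefficients of monomials
$u^m$ of one weight. Write $S^*=\sum_\ka S^*_\ka$, where $S^*_\ka$ raises weights by $\ka$. Each
$\ell\circ S^*_\ka$ is again such a functional, and only finitely many are non-zero below any bound on
$\ka$. If $\ell(G)=0$, then for large positive $x$
\[
0=\ell(G^+)=\ell(G^-\circ S)=\sum_kG^-_k(x)\,\ell(S^k)=\sum_\ka\ell(S^*_\ka G^-).
\]
Only monomials $u^k$ of bounded degree in $b$ occur, and $|\ell(S^k)|\le C^{|k|+1}$. For these $k$ and $N$
large, $G_k^-$ is a Taylor coefficient of $f(x^{-1},Z^-)$, which is bounded on $\Delta_t$. Hence
$|G_k^-|\le Ce^{(C-\mu_*|k|/2)x}$, and the last sum is an asymptotic expansion in exponentials of
strictly decreasing size.

If some formal series $\ell(S^*_\ka G)$ were non-zero, the first such one would have an exponentially
small sum after removal of its exponential factor. This is impossible. Thus the functionals
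annihilating $G$ are stable under composition with every $S^*_\ka$, and likewise with every
$\wt S^*_\ka$. The latter include $M^*$, whose inverse on any jet space is a polynomial in $M^*$.
Each $\ell\circ V_\ka$ is a finite combination of such compositions. So the functionals annihilating
$G$ are stable under $\fg$. They include evaluation at $0$, hence $G$ vanishes on $\cW$.

Now let $f$ involve only $x^{-1}$ and $y'$. Since $\Psi_{11}$ is invertible, all the derivatives of $f$ in
$y'$ vanish at $(x^{-1},\Phi'^{[q]})$. Hence $f=0$.
\end{proof}

Our key result is the converse.

\begin{thm}\label{thm:key}
There are $q$ and a convergent map $f$ such that $\Phi''=f(x^{-1},\Phi'^{[q]})$.
\end{thm}

We may assume $0<d<n$ in Sections \ref{sec:5} and \ref{sec:6}, since the next statement is
otherwise trivial. By \eqref{3.1}, $g^\pm(\cW)$ is a formal graph $\{u''=\ga^\pm(u')\}$, where $\ga^\pm$ has
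only narrow monomials of degree $>N$. Theorem \ref{thm:key} will be deduced from the following.

\begin{thm}\label{thm:conv}
For a suitable choice of $\eta$ and $N$, the series $\ga^+$ and $\ga^-$ converge.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:key}, assuming Theorem \ref{thm:conv}]
The formal manifold $Y^\pm(x,\cW)$ is a graph
\[
y''=h^\pm(x,y')=\sum_kh^\pm_k(x)\,(y'-\ph^{\pm\prime}(x))^k .
\]
Each $h_k^\pm$ is a polynomial in the entries of $(\Psi_{11}^\pm)^{-1}$ and of the
$e^{-\br{m,\la}x}Y^\pm_m$. So it is holomorphic and of polynomial growth on $D^\pm$.

\emph{Step 1: a tube of polynomial radius.} By Theorem \ref{thm:conv}, the manifold
$Y^\pm(x(0),\cW)$ converges. Now let $\eta\in(0,1]$ be arbitrary. Write $Y^\pm=Z^0\circ g$ as in Lemma
\ref{lmm:adm}, and $g(\cW)=\{u''=\ga_\eta(u')\}$. This graph is the preimage under $\xi^0(0,\cdot)$ of a
convergent manifold that is tangent to $\cW$ and independent of $\eta$. Hence the coefficients of degree
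$j$ of $\ga_\eta$ are at most $(CH)^{j-1}$, where $H=C\eta^{-3\nu-1}$. Its monomials are narrow, so
$\chi_{i,m}\geq0$ for them. Therefore the family
\[
Z^0\big(x,u',u''+\ga_\eta(u')\big)
\]
is $CH$-bounded, and it maps $\cW$ onto $Y^\pm(x,\cW)$.

At the point $x=x(t)$ we use this with $\eta=1/\br t$. It shows that $Y^\pm(x,\cW)$ is parametrized by
\[
y=\ph^\pm+\Psi^\pm\cdot\big(v+O(\br t^{3\nu+1}|v|^2)\big),\qquad
v\in\C^d\times\{0\},\quad|v|\le C^{-1}\br t^{-3\nu-1}.
\]
Projecting to $y'$ and inverting, we find $q$ such that
\begin{equation}\label{4.1}
|h_k^\pm(x)|\le C\,(C|x|^q)^{|k|}\qquad\text{for all $k$ and all }x\in\pa D^\pm .
\end{equation}
By the Phragm\'en--Lindel\"of principle applied to $x^{-q|k|}h_k^\pm$, the bound \eqref{4.1} holds on all
of $D^\pm$. So $h^\pm$ is holomorphic and bounded for $|y'-\ph^{\pm\prime}|<C^{-1}|x|^{-q}$.

\emph{Step 2: gluing.} Let $x$ be large and positive. Substitute $Y^-(x,u)$ into $y''-h^-(x,y')$. The
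result is a series in $b$ whose coefficients are holomorphic on a polydisc containing $S(0)$. Its
Taylor series at $0$ vanishes on $\cW$, so it vanishes on $\cW$. Composing with $S$, we see that
$y''-h^-(x,y')$ also vanishes on $Y^+(x,\cW)$. Hence $h^+=h^-$ on the intersection of their domains.
The same holds for large negative $x$, by means of $\wt S$.

Since $\ph^\pm-\Phi_{\le q}=O(x^{-q-1})$, Morera's theorem shows that the two maps
$h^\pm(x,\Phi'_{\le q}+x^{-q}v)$ define one bounded holomorphic map for large $|x|$ and small $v$. It
extends to $x=\infty$ as a convergent series $f(x^{-1},v)$. We have
$\ph^{+\prime\prime}=f\big(x^{-1},x^q(\ph^{+\prime}-\Phi'_{\le q})\big)$, and we take asymptotic expansions.
\end{proof}

\section{Construction of a word of maximal rank}\label{sec:5}

We think of $Y^+$ and $Y^-$ as two \emph{charts}. The \emph{letters} are the restrictions to $\cW=\C^d$ of
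$S$ and $\wt S$, which lead from chart $+$ to chart $-$, and of $S^{-1}$ and $\wt S^{-1}$, which lead back.
A letter $f$ has sign $\sg=1$ if it comes from $S^{\pm1}$ and $\sg=-1$ otherwise. Thus $\sg\ka\ge0$ for its
monomials. Put
\[
f_t=\sum t^{\sg\ka_{i,m}}f_{i,m}u^me_i .
\]
A \emph{word} is a sequence of letters $f^1,\dots,f^p$ that starts in chart $+$ and goes back and forth.
Its \emph{endpoint} is
\[
Q(t_1,\dots,t_p)=f^p_{t_p}\circ\dots\circ f^1_{t_1}(0).
\]
This is a series with real exponents $\geq0$. Its terms have total degree at least $\mu_*$, and finitely many
lie below any bound. Such series form an integral domain. The \emph{rank} of the word is the rank of
the matrix $(t_j\pa Q/\pa t_j)_j$ over the field of fractions.

\begin{prp}\label{prp:word}
There is a word of rank $d$ ending in either prescribed chart.
\end{prp}

\begin{proof}
Letters are invertible, so appending one does not decrease the rank. Consider the words of maximal rank
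that end in chart $+$. Let $\mathfrak a$ be the set of formal vector fields $X$ on $\cW$ such that, for each of
these words, $X\circ Q$ lies in the span of the $t_j\pa Q/\pa t_j$. It is a Lie algebra. It is closed in
the formal topology, being defined by the vanishing of minors.

Let $E=\sum_{l\le d}\mu_lu_l\pa_{u_l}$. For a letter $f$ we have
\[
t\,\pa_tf_t=\sg\,\pa_uf_t\cdot(E-f_t^*E).
\]
Appending $f=S$ or $f=\wt S$ to a word of maximal rank does not raise the rank. So $(E-f_t^*E)\circ Q$ lies
in the span above. Expanding in $t$, we find that $\mathfrak a$ contains each homogeneous component of
$E-f^*E$.

Since $M^*E=E$, the component of weight $\ka$ is $\pm\ka V_\ka$ plus iterated brackets of fields $V_{\ka'}$,
where $\ka'$ has the same sign as $\ka$ and $|\ka'|<|\ka|$. Modulo any power of $(b)$, or of $(a)$ when
$\ka<0$, only finitely many weights occur. By induction and closedness, $V_\ka|_\cW\in\mathfrak a$.

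Next let $X\in\mathfrak a$ and append two letters. The pull-back of $X$ by $S^{-1}_{t'}\circ\wt S_t$ lies in the
span along $Q$. Setting $t=t'=0$ gives $M^*X\in\mathfrak a$. The letters $S$ and $\wt S^{-1}$ give the same for
$M^{-1}$. Hence $\mathfrak a$ contains $\fg|_\cW$, and so contains $d$ fields independent at $0$. The maximal
rank is therefore $d$.
\end{proof}

Fix two such words, one ending in each chart, and let $p$ bound their lengths. For each, fix a non-zero
$d\times d$ minor. Let $A_0$ be such that both minors have a non-zero term of total degree $<A_0$.

Each letter $f$ corresponds to a convergent map $T_f$ among $T^{\pm1}$ and $\wt T^{\pm1}$. Let $\ga$ and $\bar\ga$
be the series $\ga^\pm$ of its source and target charts. By the definition of the Stokes maps, $T_f$ sends one
graph to the other:
\begin{equation}\label{5.1}
T_f(u',\ga(u'))=\big(\Theta_f(u'),\bar\ga(\Theta_f(u'))\big).
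\end{equation}
The formal map $\Theta_f$ defined by this identity agrees with $f$ up to any prescribed degree when $N$ is large.

We now replace the real weights by integers. Let $0<\eps<1/20$. By Dirichlet's theorem, applied to a basis
of $\Gamma$, there are arbitrarily large integers $\rho$ and homomorphisms $w:\Gamma\to\Z$ with
$|w(\la_l)-\rho\mu_l|\le\eps$ for all $l$. Put $k_{i,m}=w(\om_{i,m})$ and take $\eta\le\eps/\rho$. We have
$|k_{i,m}-\rho\ka_{i,m}|\le\eps(|m|+1)$. By narrowness and \eqref{3.2}, the monomials of degree $|m|\ge1$ satisfy
\begin{equation}\label{5.2}
|k|\le2\eps|m|\ \text{ in }\ga^\pm,\qquad \sg k\ge-5\eps|m|\ \text{ in }T_f,\qquad
\sg k\ge-7\eps|m|\ \text{ in }\Theta_f .
\end{equation}
Let $\rho$ and $N$ be large. Then the constant terms of $T_f$ have $\sg k\ge\rho\mu_*-\eps$. Its linear terms have
$\sg k\ge0$, and those with $k=0$ form the matrix $\id$ or $M_1^{\pm1}$.

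Define $Q^w$ like $Q$, with $\Theta_f$ in place of $f$ and $k$ in place of $\ka$.

\begin{lmm}\label{lmm:minor}
If $\rho$ and $N$ are large, then for both words the chosen minor of $(t_j\pa Q^w/\pa t_j)_j$ has a non-zero
term of total degree at most $A_0\rho$.
\end{lmm}

\begin{proof}
Divide all exponents by $\rho$. By \eqref{5.2} and induction along the word, all terms of the intermediate
points have total degree at least $\mu_*/2$. A monomial of degree $|m|$ in a letter produces terms of total degree
at least $|m|\mu_*/3$, and later letters do not lower this degree. So the terms of total degree at most $A_0$
involve only monomials with $|m|\le3A_0/\mu_*$. For these, $\Theta_f$ agrees with $f$.

We are left with finitely many terms, whose exponents and coefficients depend continuously on $w/\rho$. Terms
with equal exponents for the weight $\re$ have equal exponents for $w$, by \eqref{2.1}. Distinct exponents stay
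distinct when $w/\rho$ is close to $\re$. Hence the given non-zero term persists.
\end{proof}

\section{Estimates along the word}\label{sec:6}

\subsection{A scale of growth}
We measure all series against $\ga^\pm$ themselves. For a formal series $f$ in finitely many variables, let
$\|f\|_j$ be the sum of the moduli of its coefficients of total degree $j$. For real $j\ge0$ put
\[
R_j=\max\big(\{1\}\cup\{\|\ga^\pm\|_i^{1/i}\mid 1\le i\le j\}\big).
\]

\begin{dfn}
We write $\gr f\le\alpha$ if for each $\beta>\alpha$ there is $C$ such that
$\|f\|_j\le C^{j+1}R_{\beta j}^{\,\beta j}$ for all $j$.
\end{dfn}

\begin{lmm}\label{lmm:gr}
\begin{enumerate}[(1)]
\item The series with $\gr f\le\alpha$ include the convergent ones. They are stable under sums, products,
reciprocals of units, derivatives, exact division by a variable, composition and the implicit function theorem.
In particular Lemma \ref{lmm:T} holds in this class.
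\item If $\gr\ga^+\le1/2$ and $\gr\ga^-\le1/2$, then $\ga^\pm$ converge.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) A bounded shift of $j$ is absorbed by increasing $\beta$ slightly. This handles derivatives and division.
It also shows that, when $f(0)=0$, the condition $\gr f\le\alpha$ is equivalent to the following. For each
$\beta>\alpha$ there is $C$ such that, for every $K$ and $\varrho=R_{\beta K}^{\,\beta}$, the series
$\varrho f(\cdot/\varrho)$ satisfies $\|\cdot\|_j\le C^j$ for $j\le K$. This rescaling commutes with composition and
inversion, and it fixes linear parts. So the remaining assertions follow from the usual majorant estimates for
convergent series.

(2) Taking $\beta=2/3$ gives $R_j\le CR_j^{2/3}$, so $R_j$ is bounded.
\end{proof}

\subsection{Moving a ball}
We choose the constants in the following order. Put $L_0=4(2A_0+\mu_*)$. Take $\eps<1/20$ such that
\begin{equation}\label{6.1}
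(1+300\,\eps L_0/\mu_*)^{p+1}\le2 .
\end{equation}
Then take $\rho$ large with its homomorphism $w$, then $\eta\le\eps/\rho$ small, and finally $N$ large. Put
\[
B=\lfloor\rho\mu_*/2\rfloor,\qquad L=\lceil\rho L_0\rceil,\qquad\vartheta=100\,\eps L/B\le300\,\eps L_0/\mu_*\le1 .
\]

We work with formal variables $s$, $\sigma=(\sigma_1,\dots,\sigma_p)$ and $v\in\C^d$. A \emph{time} is an expression
$t=s^e\tau(\sigma)$, where $e\in\{-1,0,1\}$ and $\tau$ is convergent with $\tau(0)\ne0$. Let
$\delta_t=\operatorname{diag}(t^{w(\la_l)})$. Conjugating a map $f$ by $s^B\delta_t$ gives
\[
f^{(t)}=\sum t^{k_{i,m}}s^{B(|m|-1)}f_{i,m}u^me_i .
\]
By \eqref{5.2} and the sentences following it, we have two facts.
\begin{enumerate}[(a)]
\item For every time $t$, the part of degree $j$ in $u'$ of $(\ga^\pm)^{(t)}$ is divisible by $s^{\lceil Bj/3\rceil}$.
\item If $f$ is a letter of sign $\sg$ and $t=s^\sg\tau$, then $T_f^{(t)}$ is a convergent series in $(s,\sigma,u)$.
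Modulo $s$ it is an invertible linear map preserving $\cW$.
\end{enumerate}

Let $c\in s\,\C[[s,\sigma]]^d$, and let $\ga$ be one of $\ga^\pm$. We say that $c$ is \emph{$\alpha$-good for $\ga$ at
time $t$} if $\gr c\le\alpha$ and $\gr F_t\le\alpha$, where
\[
F_t(s,\sigma,v)=\ga^{(t)}(c+s^Lv).
\]
This says that $\ga^{(t)}$ is under control on a ball of radius $s^L$ about $c$. The first lemma is where narrowness
is used.

\begin{lmm}\label{lmm:time}
If $c$ is $\alpha$-good for $\ga$ at a time $t$, then it is $(1+\vartheta)\alpha$-good for $\ga$ at every time $t'$.
\end{lmm}

\begin{proof}
Let $\zeta$ be a new variable, $\delta=\delta_{1+s^L\zeta}$, and
\[
G=\ga^{(t(1+s^L\zeta))}(c+s^Lv)=\delta^{-1}\ga^{(t)}\big(\delta(c+s^Lv)\big).
\]
We have $\delta(c+s^Lv)=c+s^Lv_1$ with $v_1=\delta v+s^{-L}(\delta-1)c$. Hence $\gr G\le\alpha$ by Lemma \ref{lmm:gr}.
We recover $F_{t'}$ from $G$ by polynomial extrapolation in $\zeta$.

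Fix a degree $K\geq1$. By (a), the monomials of $\ga$ of degree $>6K/B$ contribute only multiples of $s^{2K}$ to $G$ and
$F_{t'}$. The other monomials have $|k|\le P$, where $P=\lfloor12\eps K/B\rfloor$. Their contribution to
$(1+s^L\zeta)^PG$ is a polynomial in $\zeta$ of degree at most $2P$. At $\zeta=s^{-L}(t'/t-1)$ it equals their
contribution to $(t'/t)^PF_{t'}$. Therefore
\[
F_{t'}\equiv\sum_{j=0}^{2P}(t/t')^P\big(s^{-L}(t'/t-1)\big)^j\;[\zeta^j]\big((1+s^L\zeta)^PG\big)
\pmod{s^{2K-E}},
\]
where $E=2P(L+3)$ bounds the order of the poles in $s$ of the prefactors.

We have $E+2P\le\vartheta K$ and $E<K$, so the congruence determines the part of degree $K$. After multiplication by
$s^E$, the prefactors are bounded by $C^K$ on a fixed polydisc. Hence
\[
\|F_{t'}\|_K\le C^K\max_{j\le(1+\vartheta)K}\|G\|_j ,
\]
and $\gr F_{t'}\le(1+\vartheta)\alpha$.
\end{proof}

\begin{lmm}\label{lmm:letter}
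Let $f,\ga,\bar\ga$ be as in \eqref{5.1}, and let $t=s^\sg\tau$. If $c$ is $\alpha$-good for $\ga$ at time $t$, then
$\bar c=\Theta_f^{(t)}(c)$ is $\alpha$-good for $\bar\ga$ at time $t$.
\end{lmm}

\begin{proof}
Put $c_1=\Theta_f^{(t)}(c+s^Lv)$. By \eqref{5.1},
\[
T_f^{(t)}(c+s^Lv,F_t)=\big(c_1,\bar\ga^{(t)}(c_1)\big).
\]
By (b) and Lemma \ref{lmm:gr}, both components satisfy $\gr\le\alpha$. By (a) and (b), $\Theta_f^{(t)}$ is a formal series
in $(s,\sigma,u')$ that is linear and invertible modulo $s$. So $\bar c$ is divisible by $s$, and
$c_1=\bar c+s^Lv_1(s,\sigma,v)$. Here $v_1$ vanishes at $v=0$, $\pa_vv_1$ is invertible at the origin, and $\gr v_1\le\alpha$.
Inverting $v\mapsto v_1$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $\ga$ be one of $\ga^\pm$, and take the word that ends in its chart. Put $t_j=s(\tau_j+\sigma_j)$ with
$\tau_j\in\C^*$, and let
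\[
c=s^{-B}Q^w(t_1,\dots,t_p).
\]
By Lemma \ref{lmm:minor}, for generic $\tau_j$ some $d\times d$ minor of $\pa_\sigma c(s,0)$ vanishes to an order
$A\le A_0\rho$.

The point $0$ is $(1/L)$-good for $\ga^+$ at time $1$. Indeed, the part of degree $j$ of $\ga^+$ contributes to $F_1$ only
in a degree $\ge Lj$. We now follow the word. Before the $j$-th letter we pass to the time $t_j^{\sg_j}$ by Lemma
\ref{lmm:time}, and then we apply Lemma \ref{lmm:letter}. After the last letter we return to time $1$. We find that $c$
is $\alpha$-good for $\ga$ at time $1$, where
\[
\alpha=(1+\vartheta)^{p+1}/L\le2/L
\]
by \eqref{6.1}. In particular $\gr\ga^{(1)}(c)\le\alpha$.

Set to zero the variables $\sigma_j$ that are not used in the minor, and substitute the solution $\sigma(s,v)$ of Lemma
\ref{lmm:T}. It follows that the series
\[
\ga^{(1)}\big(c(s,0)+s^{2A+1}v\big)=s^{-B}\ga\big(s^Bc(s,0)+s^{2A+B+1}v\big)
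\]
satisfies $\gr\le\alpha$. Its coefficient of $s^{(2A+B+1)|m|-B}v^m$ is the coefficient of $u'^m$ in $\ga$. This monomial has
degree at most $(2A+B+2)|m|$. Hence
\[
\gr\ga\le(2A+B+2)\,\alpha\le\rho(2A_0+\mu_*)\cdot\frac{2}{\rho L_0}=\frac12 .
\]
This holds for both signs, and Lemma \ref{lmm:gr}(2) completes the proof.
\end{proof}

\section{Applications to nonlinear differential equations}\label{sec:7}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:key}, every analytic function $\psi$ of $\Phi$ is an analytic function of $\Phi'$. By Proposition
\ref{prp:chain} it has a well defined gradient $\nabla\psi\in\C((x^{-1}))^d$ with respect to $\Phi'$, and
$D\psi=\nabla\psi\cdot D\Phi'$. The matrix $(D_i\Phi_j)_{i,j\le d}$ is invertible because $\Psi_{11}$ is. So the linear
relations between the families $(D\psi_i)_D$ are exactly the linear relations between the gradients $\nabla\psi_i$.

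The chain rule gives the ``only if'' part of (1). It also gives the ``if'' part of (2). Indeed, if the gradients are
independent and $f$ is a relation between the tails, then so is each partial derivative of $f$ in the tail variables.
Iterating gives $f=0$.

For the ``if'' part of (1), we may discard some $\psi_i$ and assume that their gradients are independent. Complete them
by components of $\Phi'$ to a family $\boldsymbol\psi=(\psi_1,\dots,\psi_d)$ with non-zero Jacobian. Write
$x^{-k}\boldsymbol\psi=c(s,\sigma)$, with $s=x^{-1}$, $\sigma=\Phi'^{[q]}$ and $c$ convergent. Let $A$ be the order in $s$ of the
Jacobian of $c$ along $\sigma$. After subtracting a polynomial from $\sigma$, we may assume $\sigma=O(s^{2A+2})$. Then
\[
v=s^{-2A-1}\big(x^{-k}\boldsymbol\psi-c(s,0)\big)\in s\C[[s]]^d
\]
is an analytic function of $\boldsymbol\psi$. By Lemma \ref{lmm:T}, so is $\sigma$. Hence
$\psi=x^{k'}f(x^{-1},\boldsymbol\psi^{[q']})$ with $f$ convergent. By hypothesis, the derivatives of $f$ in the variables of index
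$>r$ vanish at $\boldsymbol\psi^{[q']}$. They vanish identically, since the $\psi_i$ are independent. This proves (1).

Finally, if the gradients are dependent, then by (1) one $\psi_i$ is an analytic function of the others. This is a
non-trivial relation, which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:order}]
By \eqref{1.1}, the derivatives of $\psi$ are analytic functions of $\Phi$, and $D$ commutes with $d/dx$. By the Wronskian
criterion, the matrix $\big(d^j(D_i\psi)/dx^j\big)$, with $1\le i\le d$ and $0\le j\le r$, has rank $r$, and its columns with $j<r$
are independent. The same is true of the gradients of the $d^j\psi/dx^j$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:conj}]
Put $\bar Y=h(x^{-1},Y)$. It is a formal integral of the second system, with the same formal monodromy. If $h$ converges,
then $\bar Y^\pm=h(x^{-1},Y^\pm)$, so the Stokes maps agree.

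Conversely, assume that they agree. By Theorem \ref{thm:main} we have $d=n$. The product of the two systems has the formal
integral $(Y(x,u),\bar Y(x,\bar u))$ and the Stokes maps $S\times S$ and $\wt S\times\wt S$. Its orbit is therefore the diagonal
$\{\bar u=u\}$. Theorem \ref{thm:key} and Proposition \ref{prp:chain} give a convergent $f$ with
$\bar Y=f\big(x^{-1},x^q(Y-\Phi_{\le q})\big)$. Since $\pa_uY$ is invertible,
\[
h(x^{-1},\Phi_{\le q}+x^{-q}v)=f(x^{-1},v).
\]
The coefficient of $x^{-j}y^m$ in $h(x^{-1},\Phi_{\le q}+y)$ is thus the coefficient of $x^{-j-q|m|}v^m$ in $f$. It is at most
$C^{j+(q+1)|m|+1}$, so $h$ converges.
\end{proof}

The last example shows that Theorem \ref{thm:key} depends on $\cW$ being an orbit. The absence of Stokes phenomenon does not
by itself make a formal invariant manifold converge.

\begin{exa}\label{exa}
Consider the system
\[
\frac{dy_1}{dx}=\Big(1+\frac1x\Big)y_1,\qquad\frac{dy_2}{dx}=-y_2,\qquad
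\frac{dy_3}{dx}=y_3+\frac{y_1y_2}{1-y_1y_2}.
\]
Here $\Phi=0$, and a formal integral is
\[
y_1=xe^xu_1,\qquad y_2=e^{-x}u_2,\qquad
y_3=e^xu_3-\sum_{k\ge1}k!\,(u_1u_2)^k\sum_{j=0}^k\frac{x^j}{j!}.
\]
Each coefficient is a finite sum, so $S=\wt S=M=\id$. The surface $\{u_3=0\}$ is invariant under all these maps. Its image is
the graph of
\[
\theta(x^{-1},y_1,y_2)=-\sum_{k\ge1}k!\,(y_1y_2)^k\sum_{j=0}^k\frac{x^{j-k}}{j!},
\]
which diverges for every $x\in\C^*$, although there are no small divisors. Moreover, the map $(y_1,y_2,y_3+\theta)$ is a
divergent conjugacy from the linear part to this system, and it preserves the Stokes maps. So the hypothesis on $\Phi$ in
Corollary \ref{crl:conj} cannot be dropped.
\end{exa}

\end{document}
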